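# The sharp weak-type endpoint bound for operators with limited-range sparse domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ satisfy a sparse form bound with range $1\le r<s<\infty$, and let $v=w^{(s/r)'}\in A_1$. We prove
$$\|T\|_{L^r(w)\to L^{r,\infty}(w)}\lesssim [v]_{A_1}^{1/r-1/s}\,[v]_{A_\infty}^{\max(1/r,\,1/r')},$$
and we show that this is sharp jointly in the two characteristics. For $r>1$ the previous exponent of $[v]_{A_\infty}$, due to Frey and Nieraeth, was $1+1/r$. We also improve their strong type and dual weak type estimates.

## 1. Introduction

### Setting

We use the setting of Frey and Nieraeth [FN] and write $(r,s)$ for their $(p_0,q_0)$. Let $\mu$ be a doubling measure on $\mathbb R^n$, write $|E|=\mu(E)$, and let $\mathscr D$ be the union of the $3^n$ shifted dyadic grids. All integrals are with respect to $\mu$. Put
$$\langle f\rangle_{p,Q}=\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p},\qquad \langle f\rangle_Q=\langle f\rangle_{1,Q},\qquad M_pf=\sup_{Q\in\mathscr D}\langle f\rangle_{p,Q}1_Q .$$
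A family $\mathcal S\subset\mathscr D$ is $\eta$-sparse if, within each grid, its cubes have pairwise disjoint subsets $E_Q\subset Q$ with $|E_Q|\ge\eta|Q|$.

Let $1\le r<s\le\infty$. A (sub)linear operator $T$ belongs to $S(r,s)$ if there are $c,\eta>0$ such that for all $f,g\in L^\infty_c$ there is an $\eta$-sparse family $\mathcal S$ with
$$|\langle Tf,g\rangle|\le c\,\Lambda_{\mathcal S}(f,g),\qquad \Lambda_{\mathcal S}(f,g):=\sum_{Q\in\mathcal S}\langle f\rangle_{r,Q}\langle g\rangle_{s',Q}|Q| .$$
Examples with $s<\infty$ include Riesz transforms of elliptic operators [BFP] and Bochner–Riesz means [BRS]. Estimates are stated for $f\in L_c^\infty$. Implicit constants may depend on $r,s,c,\eta,n$ and the doubling constant.

A weight is a measurable function with values in $(0,\infty)$. We use the characteristics
$$[w]_{A_1}=\sup_{Q\in\mathscr D}\frac{\langle w\rangle_Q}{\operatorname{ess\,inf}_Qw},\qquad [w]_{RH_t}=\sup_{Q\in\mathscr D}\frac{\langle w\rangle_{t,Q}}{\langle w\rangle_Q},\qquad [w]_{A_\infty}=\sup_{\Delta\text{ a ball}}\frac1{w(\Delta)}\int_\Delta \mathcal M(w1_\Delta),$$
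where $\mathcal M$ is the uncentred maximal operator over balls. Throughout,
$$t_p=(s/p)',\qquad t=t_r,\qquad v=w^t .$$
The natural endpoint condition is $w\in A_1\cap RH_t$, or equivalently $v\in A_1$. One has $[v]_{A_1}\le([w]_{A_1}[w]_{RH_t})^t$ and $[v]_{A_\infty}\lesssim[v]_{A_1}$.

### Previous results

The known bounds have the form
$$\|T\|_{L^r(w)\to L^{r,\infty}(w)}\lesssim[v]_{A_1}^{1/r-1/s}\,\Phi([v]_{A_\infty}).$$
To my knowledge, the best ones are the following.

| Range | $\Phi(B)$ | Source |
|---|---|---|
| $r=1$, $s=\infty$ | $\log(e+B)$ | [FN], extending [LOP, HP]; the logarithm is necessary [LNO] |
| $r>1$, $s=\infty$ | $B^{1/r'}$ | Gonçalves–Lorist [GL], removing logarithms from [FN, NS] |
| $r=1$, $s<\infty$ | $B$ | [FN, Theorem 1.4] |
| $r>1$, $s<\infty$ | $B^{1+1/r}$ | [FN, Theorem 1.4] |

The theorem in [FN] is stated with the larger factor $([w]_{A_1}[w]_{RH_t})^{1/r}$, but its proof gives the form above.

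For $s<\infty$, Nieraeth and Stockdale [NS, Theorem B] obtained a smaller constant by changing the weak norm:
$$\|v^{-1/s}Tf\|_{L^{r,\infty}(v)}\lesssim[v]_{A_1}^{1/r-1/s}[v]_{A_\infty}^{1/r'}\log(e+[v]_{A_\infty})^{1/r}\|f\|_{L^r(w)}.\tag{1.1}$$

### New results

We determine the sharp bound in the original norm for all $1\le r<s<\infty$. Put
$$\gamma=\max\{1/r,\,1/r'\}.$$

**Theorem 1.** Let $1\le r<s<\infty$ and $T\in S(r,s)$. For every weight $w$ and every $1<q<\infty$,
$$\|Tf\|_{L^{r,\infty}(w)}\lesssim(q')^{\gamma}\,\|f\|_{L^r(M_{qt}w)}.\tag{1.2}$$
If $v=w^t\in A_1$, then
$$\|T\|_{L^r(w)\to L^{r,\infty}(w)}\lesssim[v]_{A_1}^{1/r-1/s}[v]_{A_\infty}^{\gamma}\le\big([w]_{A_1}[w]_{RH_t}\big)^{1/r}[v]_{A_\infty}^{\gamma}.\tag{1.3}$$

**Theorem 2.** Let $1\le r<s<\infty$. On $\mathbb R$ with Lebesgue measure there is a positive linear operator $T\in S(r,s)$ with the following property. For all $A\ge B\ge1$ there is a weight $w$ such that
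$$[v]_{A_1}\le\big([w]_{A_1}[w]_{RH_t}\big)^t\lesssim A,\qquad[v]_{A_\infty}\lesssim B,\qquad\|T\|_{L^r(w)\to L^{r,\infty}(w)}\gtrsim A^{1/r-1/s}B^{\gamma}.$$

Thus both forms of (1.3) are sharp for the class $S(r,s)$, with no logarithmic gap. The bound (1.3) is new for $r>1$, and the lower bound is new for all $r\ge1$. There are three consequences.

- In terms of $[v]_{A_1}$ alone, the sharp exponent is $\max\{2/r,1\}-1/s$.
- For $r<2$, the sharp $A_\infty$ exponent is $1/r$ for every finite $s$. It does not tend to the exponent $1/r'$ of the case $s=\infty$.
- For $r<2$, the constant in (1.1) is not valid for the norm of $L^{r,\infty}(w)$.

The main step is an estimate in which the blow-up as $p\downarrow r$ and the $A_\infty$ factor are added instead of multiplied.

**Theorem 3.** Let $1<r<p_1<s\le\infty$ and $T\in S(r,s)$. For all $r<p\le p_1$, all $1<q<\infty$ and all weights $w$,
$$\|Tf\|_{L^p(w)}\lesssim_{p_1}\Big((p-r)^{-1/r}+(q')^{1/p'}\Big)\|f\|_{L^p(M_{qt_p}w)}.$$
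In particular,
$$\|T\|_{L^p(w)\to L^p(w)}\lesssim_{p_1}[w^{t_p}]_{A_1}^{1/p-1/s}\Big((p-r)^{-1/r}+[w^{t_p}]_{A_\infty}^{1/p'}\Big).$$

In [FN, Theorem 1.3] the last bracket is the product $(p-r)^{-2/r}[w^{t_p}]_{A_\infty}^{1/p'}$. Whether one factor $(p-r)^{-1/r}$ can be removed was left open in [FN, Remark 3.2]. Theorem 3 shows in particular that it can.

Finally, we improve the dual estimate.

**Theorem 4.** Let $1\le r<s\le\infty$, let $T\in S(r,s)$ be linear, and let $w\in A_1$. Then
$$\Big\|\frac{T^*f}{w^{1/s'}}\Big\|_{L^{s',\infty}(w)}\lesssim\Big([w]_{A_\infty}\log\Big(e+\frac{[w]_{A_1}}{[w]_{A_\infty}}\Big)\Big)^{1/s'}\|f\|_{s'}\lesssim[w]_{A_1}^{1/s'}\|f\|_{s'} .$$
The last bound is sharp.

In [FN, Theorem 1.5] the logarithm is $\log(e+[w]_{A_1})$. For Calderón–Zygmund operators, the linear bound in $[w]_{A_1}$ is due to Osękowski [Os].

**Methods.** We use two simultaneous families of principal cubes, a device from two-weight theory (see [Hy, Li]). Obtaining an endpoint bound by optimizing over $p$ follows [LOP, HP, FN]. The new ingredients are the additive estimate (3.3) and the examples in Section 5.

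## 2. Preliminaries

Besides standard maximal inequalities, the upper bounds use one known result. It is [FN, Proposition 2.1(iii)], a consequence of the sharp reverse Hölder inequality of [HPR]. There is a constant $c_0>0$, depending only on the doubling constant, such that every $\sigma\in A_1$ satisfies
$$M_q\sigma\lesssim[\sigma]_{A_1}\sigma\quad\text{a.e.},\qquad q=1+\frac1{c_0[\sigma]_{A_\infty}}.\tag{2.1}$$
For this $q$ we have $q'\simeq[\sigma]_{A_\infty}$.

Call a family *admissible* if it is finite, $\eta$-sparse and contained in one grid. Multiplying $g$ by a unimodular function and splitting into grids gives
$$\int|Tf||g|\lesssim\sup_{\mathcal S\text{ admissible}}\Lambda_{\mathcal S}(f,g),\qquad g\in L_c^\infty.\tag{2.2}$$
If sparse domination is assumed only on $C_c^\infty$, then (2.2) still holds for $f\in C_c^\infty$. Indeed, its right side is a continuous seminorm in $g\in L^{p'}$ for $r<p<s$, so one can argue by density.

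**Lemma 5.** Let $\mathcal S$ be admissible and $\phi\ge0$. The following hold with constants depending only on $\eta$. All sums are over $Q\in\mathcal S$.

(a) For $b>1$: $\displaystyle\sum_Q\langle\phi\rangle_Q^b|Q|\lesssim b'\int\phi^b$.

(b) For $b>1$ and $L>0$: $\displaystyle\sum_{\langle\phi\rangle_Q\le L}\langle\phi\rangle_Q^b|Q|\lesssim b'L^{b-1}\int\phi$.

(c) For $0<b<1$ and $P\in\mathcal S$: $\displaystyle\sum_{Q\subseteq P}\langle\phi\rangle_Q^b|Q|\lesssim\frac1{1-b}\langle\phi\rangle_P^b|P|$.

(d) For $\beta>0$, $1<q<\infty$ and a weight $\sigma\in L^q_{\rm loc}$:
$$\sum_Q\langle\phi\rangle_Q^{1+\beta}\langle\sigma\rangle_{q,Q}^{-\beta}|Q|\lesssim\Big(1+\frac{q'}\beta\Big)\int\phi^{1+\beta}\sigma^{-\beta}.$$

*Proof.* Let $M$ be the maximal operator of the grid. By sparseness, the sums in (a), (b), (c) are at most $\eta^{-1}$ times
$$\int(M\phi)^b,\qquad\int\min(M\phi,L)^b,\qquad\int_PM(\phi1_P)^b,$$
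respectively. Part (a) follows from Doob's inequality and $(b')^b\le eb'$. Parts (b) and (c) follow by integrating the weak type inequality $|\{M\phi>z\}|\le z^{-1}\int\phi$.

Part (d) is a sparse version of an inequality from [LOP]. Let $b=1+\beta/q'$, so that $\frac b{1+\beta}+\frac{\beta}{q(1+\beta)}=1$. Hölder's inequality gives
$$\langle\phi\rangle_Q^{1+\beta}\le\big\langle(\phi^{1+\beta}\sigma^{-\beta})^{1/b}\big\rangle_Q^{b}\,\langle\sigma\rangle_{q,Q}^{\beta}.$$
Now apply (a), noting that $b'=1+q'/\beta$. ∎

**Principal cubes.** Given numbers $a_Q\ge0$ indexed by an admissible family $\mathcal S$, define principal cubes recursively. The maximal cubes of $\mathcal S$ are principal. If $P$ is principal, so are the maximal cubes $Q\in\mathcal S$ with $Q\subsetneq P$ and $a_Q>2a_P$. If $P$ is the smallest principal cube containing $Q\in\mathcal S$, then $a_Q\le2a_P$.

## 3. The additive estimate

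**Proposition 6.** Let $1\le r<p\le p_1<s\le\infty$ and $1<q<\infty$. Let $w$ be a bounded weight and let $\mathcal S$ be admissible. Put $U=M_{qt_p}w$ and $u_Q=\inf_QU$. There are a subfamily $\mathcal P\subseteq\mathcal S$ and numbers $m_P>0$ satisfying
$$\sum_{P\in\mathcal P}m_P1_P\lesssim U\tag{3.1}$$
with the following property. For $f,g\in L_c^\infty$ set
$$X=\sum_{P\in\mathcal P}\langle f\rangle_{r,P}^p\,m_P|P|,\qquad Y=\sum_{Q\in\mathcal S}\langle f\rangle_{r,Q}^p\,u_Q|Q|,\qquad\Gamma=\int|g|^{p'}w^{1-p'},$$
and suppose $\Gamma<\infty$. Then
$$\Lambda_{\mathcal S}(f,g)\lesssim(q')^{1/p'}Y^{1/p}\,\Gamma^{1/p'}.\tag{3.2}$$
If $r>1$, then also
$$\Lambda_{\mathcal S}(f,g)\lesssim\Big((q')^{1/p'}X^{1/p}+Y^{1/p}\Big)\Gamma^{1/p'}.\tag{3.3}$$
The constants depend only on $r,s,p_1,\eta$.

Estimating $Y$ will cost a factor $(p-r)^{-1}$, while estimating $X$ will cost only a constant. In (3.3) the factor involving $q'$ falls on $X$ alone.

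*Proof.* Set
$$\sigma=w^{t_p},\qquad\alpha=\frac1p-\frac1s=\frac1{pt_p},\qquad\kappa=\frac{p'}{s'}=1+\alpha p' .$$
Since $p\le p_1$, both $t_p$ and $\kappa'$ are bounded. Let
$$h=|g|^{s'}/\sigma,\qquad h_Q=\frac1{\sigma(Q)}\int_Qh\sigma .$$
Then $\langle g\rangle_{s',Q}=h_Q^{1/s'}\langle\sigma\rangle_Q^{1/s'}$. Since $t_p(\kappa-1)=p'-1$, we also have $\int h^\kappa\sigma=\Gamma$.

**Step 1: two stopping families.** Let $\mathcal P$ be the principal cubes for $(\langle\sigma\rangle_Q)$, and let $\mathcal R$ be those for $(h_Q)$. Write $P(Q)$ and $R(Q)$ for the smallest members of these families containing $Q$.

The stopping children of $R\in\mathcal R$ have total $\sigma$-measure at most $\sigma(R)/2$. So $\mathcal R$ is $\frac12$-sparse with respect to $\sigma$, and Doob's inequality for this measure gives
$$\sum_{R\in\mathcal R}h_R^\kappa\,\sigma(R)\le2(\kappa')^\kappa\,\Gamma\lesssim\Gamma.\tag{3.4}$$

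For $Q\in\mathcal S$ define
$$m_Q=\big(\langle\sigma\rangle_Q\langle\sigma\rangle_{q,Q}\big)^{1/(2t_p)}.$$
Since $\langle\sigma\rangle_Q^{1/t_p}\le\langle\sigma\rangle_{q,Q}^{1/t_p}=\langle w\rangle_{qt_p,Q}\le u_Q$, we have $m_Q\le u_Q$. The averages $\langle\sigma\rangle_P$ at least double at each step down the chain of cubes $P\in\mathcal P$ containing a point $x$. Hence
$$\sum_{P\in\mathcal P,\,P\ni x}m_P\le U(x)^{1/2}\sum_{P\in\mathcal P,\,P\ni x}\langle\sigma\rangle_P^{1/(2t_p)}\lesssim U(x).$$
This is (3.1).

**Step 2: an estimate for any subfamily.** Put $\beta=(\kappa-1)/2$ and
$$c_Q=\langle\sigma\rangle_Q^{1+\beta}\langle\sigma\rangle_{q,Q}^{-\beta}|Q|.$$
Because $\beta/p'=\alpha/2$ and $\alpha+1/p'=1/s'$,
$$\langle\sigma\rangle_Q^{1/s'}|Q|=(m_Q|Q|)^{1/p}c_Q^{1/p'}.$$
Lemma 5(d) with $\phi=\sigma1_R$ gives $\sum_{Q\subseteq R}c_Q\lesssim q'\sigma(R)$. With (3.4), this yields $\sum_{Q\in\mathcal S}h_{R(Q)}^\kappa c_Q\lesssim q'\Gamma$. By Hölder's inequality, every $\mathcal S'\subseteq\mathcal S$ therefore satisfies
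$$\sum_{Q\in\mathcal S'}\langle f\rangle_{r,Q}\,h_{R(Q)}^{1/s'}\langle\sigma\rangle_Q^{1/s'}|Q|\lesssim\Big(\sum_{Q\in\mathcal S'}\langle f\rangle_{r,Q}^p\,m_Q|Q|\Big)^{1/p}(q'\Gamma)^{1/p'}.\tag{3.5}$$
Taking $\mathcal S'=\mathcal S$ and using $h_Q\le2h_{R(Q)}$ and $m_Q\le u_Q$ proves (3.2).

Now let $r>1$. Split $\mathcal S$ into
$$\mathcal S_1=\{Q:P(Q)\subseteq R(Q)\},\qquad\mathcal S_2=\{Q:R(Q)\subsetneq P(Q)\}.$$

**Step 3: the family $\mathcal S_1$.** If $Q\in\mathcal S_1$ and $P=P(Q)$, then $Q\subseteq P\subseteq R(Q)$, so $R(Q)=R(P)$. Thus $\langle g\rangle_{s',Q}\le(4h_{R(P)}\langle\sigma\rangle_P)^{1/s'}$. Lemma 5(c) with $b=1/r$ gives
$$\sum_{Q\subseteq P}\langle f\rangle_{r,Q}|Q|\lesssim r'\langle f\rangle_{r,P}|P|.$$
Combining these facts and applying (3.5) with $\mathcal S'=\mathcal P$, we get
$$\Lambda_{\mathcal S_1}(f,g)\lesssim\sum_{P\in\mathcal P}\langle f\rangle_{r,P}\,h_{R(P)}^{1/s'}\langle\sigma\rangle_P^{1/s'}|P|\lesssim X^{1/p}(q'\Gamma)^{1/p'}.$$

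**Step 4: the family $\mathcal S_2$.** For $R\in\mathcal R$ put $L_R=2\langle\sigma\rangle_{P(R)}$. If $Q\in\mathcal S_2$ and $R=R(Q)$, then $Q\subseteq R\subseteq P(Q)$, so $P(Q)=P(R)$. Therefore
$$\langle\sigma\rangle_Q\le L_R,\qquad L_R^{1/t_p}\le2u_Q.$$
Write
$$\langle\sigma\rangle_Q^{1/s'}=\big(L_R^{1/t_p}\big)^{1/p}\big(L_R^{1-\kappa}\langle\sigma\rangle_Q^\kappa\big)^{1/p'}.$$
Hölder's inequality and $h_Q\le2h_R$ give
$$\Lambda_{\mathcal S_2}(f,g)\lesssim Y^{1/p}\Big(\sum_{R\in\mathcal R}h_R^\kappa\,L_R^{1-\kappa}\sum_{\substack{Q\subseteq R\\ \langle\sigma\rangle_Q\le L_R}}\langle\sigma\rangle_Q^\kappa|Q|\Big)^{1/p'}.$$
By Lemma 5(b) with $\phi=\sigma1_R$, the inner sum is $\lesssim L_R^{\kappa-1}\sigma(R)$. Now (3.4) gives $\Lambda_{\mathcal S_2}(f,g)\lesssim Y^{1/p}\Gamma^{1/p'}$. Together with Step 3, this proves (3.3). ∎

## 4. Proofs of Theorems 1 and 3

For the two-weight inequalities we may assume that $w$ is bounded, by replacing it with $\min(w,k)$ and letting $k\to\infty$. Write $F=|f|^r$.

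### Proof of Theorem 3

By Jensen's inequality and (3.1),
$$X\le\sum_{P\in\mathcal P}m_P\int_P|f|^p\lesssim\int|f|^pU.$$
By Lemma 5(a),
$$Y\le\sum_{Q\in\mathcal S}\langle FU^{r/p}\rangle_Q^{p/r}|Q|\lesssim\frac1{p-r}\int|f|^pU.$$
Insert these bounds in (3.3), and use (2.2) and duality. Since $(p-r)^{-1/p}\le1+(p-r)^{-1/r}$, the first assertion follows. The second follows from (2.1) with $\sigma=w^{t_p}$. ∎

### Proof of Theorem 1

Given $q$, define $\tilde q$ and $p$ by
$$\tilde q\,'=2q',\qquad p=r+\frac{s-r}{2q'}.$$
Then $r<p\le p_1:=(r+s)/2$, and
$$\frac{t_p}t=\frac{s-r}{s-p}=\tilde q,\qquad\tilde q^{-2}=\Big(1-\frac1{2q'}\Big)^2\ge\frac1q .$$
Hence $U:=M_{\tilde qt_p}w\le M_{qt}w$. Since $x^{1/x}$ is bounded for $x\ge1$, we also have
$$(p-r)^{-1}\simeq q',\qquad(\tilde q\,')^{p-1}\simeq(q')^{r-1}.\tag{4.1}$$

By homogeneity, (1.2) reduces to
$$w(\{|Tf|>1\})\lesssim(q')^{\max(1,r-1)}\int FU.$$
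Let $\Omega=\{M_1F>1\}$. The dyadic Fefferman–Stein inequality, applied in each grid, gives
$$w(\Omega)\le3^n\int F\,M_1w\le3^n\int FU .$$

Let $E$ be a bounded measurable subset of $\{|Tf|>1\}\setminus\Omega$, and put $g=w1_E$. Then $\Gamma=w(E)<\infty$, and (2.2) gives
$$w(E)\lesssim\sup_{\mathcal S\text{ admissible}}\Lambda_{\mathcal S}(f,g).\tag{4.2}$$
Only cubes meeting $E$ contribute, so we may assume that $\langle F\rangle_Q\le1$ for all $Q\in\mathcal S$.

Apply Proposition 6 with $\tilde q$ in place of $q$. By (3.1),
$$X=\sum_{P\in\mathcal P}\langle F\rangle_P^{p/r}m_P|P|\le\sum_{P\in\mathcal P}m_P\int_PF\lesssim\int FU.$$
If $u_Q>z$, then $Q\subset\{U>z\}$. So Lemma 5(b), with $\phi=F1_{\{U>z\}}$ and $L=1$, gives
$$Y=\int_0^\infty\sum_{u_Q>z}\langle F\rangle_Q^{p/r}|Q|\,dz\lesssim\frac1{p-r}\int_0^\infty\Big(\int_{\{U>z\}}F\Big)dz=\frac1{p-r}\int FU.$$

Insert these bounds in (4.2), using (3.3) if $r>1$ and (3.2) if $r=1$. Divide by $w(E)^{1/p'}$ and take $p$-th powers. If $r>1$, then (4.1) gives
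$$w(E)\lesssim\Big((\tilde q\,')^{p-1}+\frac1{p-r}\Big)\int FU\simeq\big((q')^{r-1}+q'\big)\int FU.$$
If $r=1$, it gives
$$w(E)\lesssim\frac{(\tilde q\,')^{p-1}}{p-1}\int FU\simeq q'\int FU.$$
Taking the supremum over $E$ proves (1.2).

If $v\in A_1$, choose $q$ as in (2.1) with $\sigma=v$. Then $q'\simeq[v]_{A_\infty}$ and
$$M_{qt}w=(M_qv)^{1/t}\lesssim[v]_{A_1}^{1/t}w.$$
Since $1/(rt)=1/r-1/s$, this proves (1.3). ∎

*Remark.* When $s=\infty$ we have $t_p=1$ for all $p$, so we may take $\tilde q=q$ and $p=r+1/\log(e+q')$. The same proof then recovers the first two rows of the table in Section 1.

## 5. Sharpness: proof of Theorem 2

We work on $\mathbb R$ with Lebesgue measure. In this section the characteristics are taken over all intervals, which can only increase them. Since $s<\infty$, we have $t>1$. Put $\tau=(t-1)/2$, so that $\tau>0$ and $(1+\tau)/t<1$.

### 5.1. The weights

Let $N\ge1$ be an integer. Let $J_i$ be finitely many disjoint bounded intervals with centres $x_i$, and let
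$$2^{-2Ns/r}\le\varepsilon_i\le2^{-N}.$$
Write $\varepsilon_iJ_i$ for the concentric interval of length $\varepsilon_i|J_i|$. Define on $\mathbb R$
$$y_i(x)=\min\Big\{1,\max\Big\{\varepsilon_i,\frac{2|x-x_i|}{|J_i|}\Big\}\Big\},\qquad b_i=y_i^{-1}+N\varepsilon_i^\tau\,y_i^{-1-\tau}.$$
Let $v_0=b_i$ on $J_i$, and $v_0=1$ outside $\bigcup_iJ_i$. For $0<\delta\le1$ and $\ell>0$ put
$$d(x)=\max\{\delta,\,2\operatorname{dist}(x/\ell,\mathbb Z)\},\qquad v=v_0d,\qquad w=v^{1/t}.$$

We use two elementary properties of the truncated tent function $d$.

- The set $Z=\{d=\delta\}$ occupies a proportion $\delta$ of each period.
- On every interval $I$, we have $d\ge\frac14\sup_Id$ on at least half of $I$.

Since $v_0=(N+1)/\varepsilon_i$ on $\varepsilon_iJ_i$, the second property gives
$$w(G)\gtrsim(N/\varepsilon_i)^{1/t}|G|\quad\text{for every interval }G\subset\varepsilon_iJ_i\text{ with }|G|\ge\ell.\tag{5.1}$$

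**Lemma 7.** With constants depending only on $r$ and $s$,
$$[w]_{A_1}^t\lesssim\delta^{-1},\qquad[w]_{RH_t}^t\lesssim N,\qquad[v]_{A_\infty}\lesssim N.$$

*Proof.* First consider one interval and drop the index $i$. Outside $J$ we have $b=1+N\varepsilon^\tau\simeq1$. Direct integration gives
$$\langle b\rangle_J\le1+\log(1/\varepsilon)+(1+1/\tau)N\lesssim N.$$
The function $b1_J$ is symmetric and decreasing about the centre $x_J$ of $J$. Therefore
$$\mathcal M(b1_J)(x)\lesssim\min\Big\{\frac N\varepsilon,\frac{N|J|}{|x-x_J|}\Big\}\lesssim\frac N{y(x)}\le Nb(x),$$
and so $[b]_{A_1}\lesssim N$. Also,
$$b^{1/t}\simeq y^{-1/t}+(N\varepsilon^\tau)^{1/t}y^{-(1+\tau)/t}.$$
Each summand is a multiple of a translated, dilated and truncated power weight $|x|^{-a}$ with a fixed $a\in(0,1)$. Hence $[b^{1/t}]_{A_1}\lesssim1$.

Next we pass to $v_0$. Let $a\in\{1,1/t\}$ and $K=\max_i[b_i^a]_{A_1}$. We have $v_0\ge1$ and $b_i\lesssim v_0$ everywhere, and
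$$\langle b_i^a\rangle_{J_i}\le K\inf_{J_i}b_i^a\lesssim K.$$
At most two of the $J_i$ meet a given interval $I$ without being contained in it. Thus
$$\langle v_0^a\rangle_I\lesssim1+K+2\max_i\langle b_i^a\rangle_I\lesssim K\inf_Iv_0^a.$$
This shows that $[v_0]_{A_1}\lesssim N$ and $[v_0^{1/t}]_{A_1}\lesssim1$. Since $\delta\le d\le1$, the first claim follows.

For the second claim, every interval $I$ satisfies
$$\langle v\rangle_I\lesssim N\,\inf_Iv_0\,\sup_Id\lesssim N\,\inf_Iv_0\,\langle d^{1/t}\rangle_I^t\le N\langle w\rangle_I^t .$$
Applying this to subintervals of $I$ gives $\mathcal M(v1_I)\lesssim N\mathcal M(w1_I)^t$ on $I$. The $L^t$-boundedness of $\mathcal M$ then gives $\int_I\mathcal M(v1_I)\lesssim Nv(I)$, which is the third claim. ∎

### 5.2. Two examples

Let $I_k=[0,2^{-k})$ and $D_k=I_k\setminus I_{k+1}$. Given intervals $G_k\subset I_k$ for $0\le k<N$, define
$$Vf=\sum_{k=0}^{N-1}\langle f\rangle_{r,I_k}\Big(\frac{|I_k|}{|G_k|}\Big)^{1/s}1_{G_k}.$$
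The family $\{I_k\}$ is $\frac12$-sparse, and Hölder's inequality gives
$$\int|Vf||g|\le\Lambda_{\{I_k\}}(f,g).\tag{5.2}$$
In both examples, $\ell$ is a power of $2$ with $\ell\le2^{-2N}$ and $\ell\le\min_k|G_k|$. We use the identity $1-1/t=r/s$.

**Example 1: the exponent $1/r$.** For $0\le k<N$ take
$$J_k=D_k,\qquad\varepsilon_k=2^{-(2N-k)s/r},\qquad G_k=\varepsilon_kJ_k,$$
and let $f_0=\delta^{-1/r}1_{Z\cap I_{2N}}$. Then $\langle f_0\rangle_{r,I_k}=2^{-(2N-k)/r}=\varepsilon_k^{1/s}$ and $|I_k|/|G_k|=2/\varepsilon_k$. So $Vf_0>1$ on each of the $N$ disjoint intervals $G_k$. By (5.1),
$$w(G_k)\gtrsim N^{1/t}\varepsilon_k^{r/s}2^{-k}=N^{1/t}2^{-2N}.$$
Since $v_0=1$ on $I_{2N}$, we have $\int f_0^rw=\delta^{1/t}2^{-2N}$. Therefore
$$\|Vf_0\|_{L^{r,\infty}(w)}^r\gtrsim(N/\delta)^{1/t}\,N\,\|f_0\|_{L^r(w)}^r.\tag{5.3}$$

**Example 2: the exponent $1/r'$.** Build the weight from the single interval $J=(-1,1)$ with $\varepsilon=2^{-N}$. Take $G_k=I_N$ for all $k$, and let
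$$f_0=\delta^{-1/r}\sum_{k=0}^{N-1}2^{k/s}1_{Z\cap D_k}.$$
Then $\langle f_0\rangle_{r,I_k}\gtrsim2^{k/s}$, so $Vf_0\gtrsim N2^{N/s}$ on $I_N$. By (5.1), $w(I_N)\gtrsim N^{1/t}2^{-Nr/s}$. On $D_k$ we have
$$v_0^{1/t}\lesssim2^{k/t}\big(1+N^{1/t}2^{-(N-k)\tau/t}\big),$$
and hence
$$\int f_0^rw\lesssim\delta^{1/t}\sum_{k=0}^{N-1}\big(1+N^{1/t}2^{-(N-k)\tau/t}\big)\lesssim\delta^{1/t}N.$$
Therefore
$$\|Vf_0\|_{L^{r,\infty}(w)}^r\gtrsim(N/\delta)^{1/t}\,N^{r-1}\,\|f_0\|_{L^r(w)}^r.\tag{5.4}$$

### 5.3. A single linear operator

Use Example 1 if $r\le2$ and Example 2 if $r>2$. In the definition of $V$, replace $\langle f\rangle_{r,I_k}$ by the positive linear functional
$$f\mapsto\langle f_0\rangle_{r,I_k}^{1-r}\,\frac1{|I_k|}\int_{I_k}f\,f_0^{\,r-1},$$
where $f_0^{\,r-1}=1$ if $r=1$. This functional has modulus at most $\langle f\rangle_{r,I_k}$, with equality at $f=f_0$. So the resulting linear operator still satisfies (5.2) and the corresponding bound (5.3) or (5.4).

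Do this for every pair $(N,1/\delta)$ of positive integers. Translate these countably many operators to distinct intervals $[j,j+1)$, $j\in\mathbb N$, and let $T$ be their sum. The translated families $\{I_k\}$ together form a $\frac12$-sparse family in the standard grid. Hence $T\in S(r,s)$.

Given $A\ge B\ge1$, take $N=\lceil B\rceil$ and $1/\delta=\lceil A/B\rceil$, with the corresponding translates of $w$ and $f_0$. Then $N\simeq B$ and $N/\delta\simeq A$. Lemma 7 gives the required bounds on the characteristics, and (5.3) or (5.4) gives
$$\|T\|_{L^r(w)\to L^{r,\infty}(w)}\gtrsim A^{1/r-1/s}B^\gamma .\qquad∎$$

## 6. The dual estimate: proof of Theorem 4

In this section let $A=[w]_{A_1}$, $B=[w]_{A_\infty}$ and $F=|f|^{s'}$. Let $q$ be given by (2.1) with $\sigma=w$. By homogeneity it suffices to prove
$$w(\{|T^*f|>w^{1/s'}\})\lesssim B\log(e+A/B)\int F.$$

Let $\Omega$ be the union of the cubes $Q\in\mathscr D$ with $\int_QF>w(Q)/B$. The weak $(1,1)$ inequality for the dyadic maximal operator with respect to $w$ gives $w(\Omega)\le3^nB\int F$.

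Let $E$ be a bounded measurable subset of $\{|T^*f|>w^{1/s'}\}\setminus\Omega$ on which $w$ is bounded. Then
$$w(E)\le\int|T^*f|\,w^{1/s}1_E\lesssim\sup_{\mathcal S\text{ admissible}}\Lambda_{\mathcal S}(w^{1/s}1_E,f).\tag{6.1}$$
Only cubes meeting $E$ contribute, so we may assume that $\int_QF\le w(Q)/B$ for all $Q\in\mathcal S$.

We claim that there is a function $\phi$ with
$$0\le\phi\le w/B,\qquad\int\phi\le\int F,\qquad\int_Q\phi\ge\int_QF\quad(Q\in\mathcal S).$$
Start with $\phi=0$ and treat the cubes of $\mathcal S$ in order of increasing side length. When $Q$ is reached, $\int_Q\phi$ equals the sum of $\int_{Q'}F$ over the maximal cubes $Q'\in\mathcal S$ strictly inside $Q$. This is at most $\int_QF\le w(Q)/B$. We can therefore increase $\phi$ on $Q$, keeping $\phi\le w/B$, until $\int_Q\phi=\int_QF$. The final function has the claimed properties.

Fix $p_*\in(r,s)$ and let $p\in[p_*,s)$. Put $\beta=p'/s'-1$ and $\alpha=1/p-1/s=\beta/p'$. By (2.1),
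$$\langle w^{1/s}1_E\rangle_{r,Q}\lesssim A^\alpha\langle w\rangle_{q,Q}^{-\alpha}\langle w^{1/p}1_E\rangle_{r,Q}.$$
Hölder's inequality and Lemma 5(a),(d) give
$$\begin{aligned}\Lambda_{\mathcal S}(w^{1/s}1_E,f)&\lesssim A^\alpha\Big(\sum_Q\langle w^{1/p}1_E\rangle_{r,Q}^p|Q|\Big)^{1/p}\Big(\sum_Q\langle\phi\rangle_Q^{1+\beta}\langle w\rangle_{q,Q}^{-\beta}|Q|\Big)^{1/p'}\\&\lesssim A^\alpha\,w(E)^{1/p}\Big(\frac B\beta\,B^{-\beta}\int F\Big)^{1/p'}.\end{aligned}$$
Since $p'\le p_*'$, it follows from (6.1) that, uniformly in $p$,
$$w(E)\lesssim\frac B\beta\Big(\frac AB\Big)^\beta\int F.$$
Choose $p$ so that $\beta=(p_*'/s'-1)/\log(e+A/B)$, and take the supremum over $E$. This proves the first inequality of the theorem. The second follows from $B\lesssim A$.

For sharpness, work on $\mathbb R$ with Lebesgue measure and let
$$Tg=1_{[0,1)}\int_1^\infty g(y)\,y^{-1/s'}\,dy.$$
Splitting the integral dyadically gives $|\langle Tg,f\rangle|\le2\Lambda_{\mathcal S}(g,f)$ with $\mathcal S=\{[0,2^k):k\ge1\}$, so $T\in S(r,s)$. Take $w(y)=|y|^{-1+1/N}$ and $f=1_{[0,1)}$. Then $[w]_{A_1}\simeq N$, and $T^*f/w^{1/s'}\ge\frac12$ on $(1,2^N)$. This interval has $w$-measure $N$, so the weak norm is $\gtrsim N^{1/s'}$. ∎
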